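\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Sph{{\mathbb S}^{N-1}}
\def\Var{\mathrm{Var}}
\def\ba{{\mathbf a}}
\def\bw{{\mathbf w}}
\def\by{{\mathbf y}}
\def\bz{{\mathbf z}}

\begin{document}

\title[Local times of the stochastic wave equation]
{A short proof of the joint continuity of local times
of the stochastic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of C.~Y.~Lee's theorem that a linear system of
stochastic wave equations with fractional-colored noise has jointly continuous local
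times. We integrate over the space-time variables before the Fourier variables, so that
the moment integrals split into elementary one-dimensional factors. One argument covers
the solution as a function of time, of space and of both, and it also gives the
differentiability of the local times.
\end{abstract}

\maketitle

\section{Introduction}

The linear wave equation with additive Gaussian noise is the basic example of a
hyperbolic stochastic partial differential equation. Its random field solutions were
constructed in \cite{W86} for space-time white noise in one spatial dimension, in
\cite{D99} for spatially correlated noise, and in \cite{BT10} for noise that is also
fractional in time. This paper concerns the system
\begin{equation}\label{SWE}
\begin{cases}
\partial_t^2 u_j(t,x) = \Delta u_j(t,x) + \dot W_j(t,x), & t \ge 0,\ x \in \R^N,\\
u_j(0,x) = \partial_t u_j(0,x) = 0, & j = 1, \dots, d.
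\end{cases}
\end{equation}
The noises $\dot W_j$ are independent, centered and Gaussian, with formal covariance
\[ \E[\dot W_j(t,x)\dot W_j(s,y)] = \Gamma_H(t-s) f_\beta(x-y). \]
Here $\Gamma_H(t) = |t|^{2H-2}$ if $1/2<H<1$, and $\Gamma_{1/2}$ is the Dirac mass at $0$.
The kernel $f_\beta$ is the Fourier transform of a density $h_\beta(\xi)$ that lies between
two positive multiples of $|\xi|^{-\beta}$, where $0<\beta<N$. We assume throughout that
\begin{equation}\label{alpha}
0 < \alpha < 1, \qquad \text{where} \quad \alpha = \frac{2H+1-N+\beta}{2}.
\end{equation}
The solution $u = (u_1,\dots,u_d)$ then exists \cite{D99, BT10}, and $\alpha$ is its
critical H\"older exponent \cite{CT14}.

Local times of Gaussian fields are usually studied by Berman's Fourier method
\cite{B69, B73}, together with some form of local nondeterminism (LND); see
\cite{P78, GH80}. For the wave equation, Lee and Xiao \cite{LX19} found a form of LND in
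which the conditional variance is bounded below by an average over directions
$w\in\Sph$, each direction contributing through the variable $t + x\cdot w$.
Lee \cite{L22} extended this from $H=1/2$ to fractional noise. He then proved that $u$ has a
jointly continuous local time in $t$ if $\alpha d<1$, in $x$ if $\alpha d<N$, and in $(t,x)$
if $\alpha d<1+N$ \cite[Theorem 4.8]{L22}.\footnote{Numbered references to \cite{L22} follow
the arXiv version.} These conditions are necessary for square-integrable local times to exist
\cite[Theorem 4.1]{L22}. For related later work, see \cite{BHK23} on an approach to Gaussian
sheets by stochastic sewing, and \cite{CLX26} on LND for time-fractional equations.

The only proof of Lee's theorem known to us is the original one. It reduces the first two
cases to the theory of Berman and Pitt. In the third case, it first integrates out the Fourier
variables in the moments of the local time, using a lemma of Cuzick and DuPreez
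\cite{CD82}. This leaves a covariance determinant and a product of conditional variances,
both raised to negative powers. Most of the work goes into integrating these over
space-time, by means of a decomposition into convex cells, rearrangements of the points,
and repeated use of H\"older's inequality.

We reverse the order of integration. Let $X$ be the restriction of $u$ to a compact interval
$T$ in a $k$-dimensional affine subspace of space-time. We show that
\begin{equation}\label{intro}
\int_{T^n} \E\, e^{-i\sum_{j=1}^n a^j\cdot X(z^j)}\, dz^1\cdots dz^n
\le C_n \max_\pi \prod_{j=1}^n
\big(1+|a^{\pi(j)}+\dots+a^{\pi(n)}|\big)^{-k/\alpha},
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,n\}$. The right-hand side is integrable
when $\alpha d<k$. Joint continuity follows for every such subspace (Theorem \ref{thm:JC}),
and this includes the three cases of Lee's theorem. To prove \eqref{intro}, we bound the
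variance of $\sum_j a^j\cdot X(z^j)$ from below in terms of the partial sums of the $a^j$
(Proposition \ref{prop:LND}). This takes two applications of the Cauchy--Schwarz
inequality. After Jensen's inequality and an affine change of variables, the integral in
\eqref{intro} is then bounded by the $k$-th power of an elementary one. The argument needs no
conditional variances, covariance determinants or general theorems on local times. It does
not give the sharp growth of $C_n$ in $n$, so we do not reprove the logarithmic moduli of
continuity in \cite[Theorem 5.3]{L22}.

Several ingredients have earlier sources. The partial sums are Berman's \cite{B73}, and
bounding a variance by pairing with test functions goes back at least to Pitt \cite{P78}.
Lemma \ref{lem:plane} is a streamlined form of the test in the time variable used in
\cite{LX19} and \cite[Proposition 3.2]{L22}. Jensen's inequality over directions, followed
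by passage to the coordinates $t+x\cdot w_\ell$, is taken from \cite[Lemma 4.2]{L22}.
A reduction to one-parameter variances is used for fractional Brownian sheets in \cite{AWX08}.
Integrating over the parameters first is customary for additive L\'evy processes
\cite{KXZ03, C07}, where independence supplies the factorization. Our contribution is
Proposition \ref{prop:LND} and the observation that it makes this last method available for
\eqref{SWE}.

Section 2 collects the facts that we use without proof. Section 3 contains the variance
bound, and Section 4 contains \eqref{intro} and the main theorem. In Section 5 we read off
the differentiability of the local times from the same estimate.

\section{Preliminaries}

We write $\widehat\phi(\xi) = \int e^{-ix\cdot\xi}\phi(x)\,dx$, and $\|\cdot\|_n$ for the norm of
$L^n(\P)$. Lebesgue measure on $\R^k$ is $\lambda_k$, and $\sigma$ is the uniform probability
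measure on $\Sph$ (on $\{-1,1\}$ if $N=1$). The letters $c$ and $C$ denote positive finite
constants, which may depend on the equation and on the sets and exponents that have been
fixed. Any dependence on $n$ is shown by a subscript.

The solution of \eqref{SWE} is the Wiener integral of the wave kernel against the noise
\cite{D99, BT10}. It is a centered, mean square continuous Gaussian field with i.i.d.\
components, and we fix a jointly measurable version. For real numbers $a^1,\dots,a^n$,
the isometry that defines the Wiener integral reads
\begin{equation}\label{iso}
\Var\Big(\sum_{j=1}^n a^j u_1(t^j,x^j)\Big)
= C\int_{\R^N} h_\beta(\xi)\,d\xi \int_\R |\widehat{g_\xi}(\tau)|^2\,|\tau|^{1-2H}\,d\tau,
\end{equation}
where
\[ g_\xi(s) = \sum_{j=1}^n a^j e^{-ix^j\cdot\xi}\,
\frac{\sin((t^j-s)|\xi|)}{|\xi|}\,\mathbf 1_{[0,t^j]}(s), \qquad s\in\R. \]

Next, let $X$ be a measurable $\R^d$-valued random field on a compact interval
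$T\subset\R^k$, that is, on a product of $k$ compact intervals. For a Borel set $B\subset T$,
the occupation measure $\nu_B$ is the image under $X$ of Lebesgue measure on $B$. Its Fourier
transform is
\[ \widehat\nu_B(a) = \int_B e^{-ia\cdot X(z)}\,dz, \qquad a\in\R^d. \]
For $z\in\R^k$, put $Q_z = T\cap\prod_{\ell=1}^k(-\infty,z_\ell]$. A \emph{jointly continuous
local time} of $X$ on $T$ is a random field $L(v,Q_z)$ such that, almost surely,
$(v,z)\mapsto L(v,Q_z)$ is continuous and $L(\cdot,Q_z)$ is a density of $\nu_{Q_z}$ for
every $z$.

We use Kolmogorov's continuity theorem in the following form \cite[Theorem 1.4.1]{K90}.
Let $0<\gamma,\delta\le1$, and let $Y$ be a real random field on $\R^d\times\R^k$ such that
\begin{equation}\label{Kol}
\|Y(v,z)-Y(v',z')\|_n \le C_n\big(|v-v'|^\gamma+|z-z'|^\delta\big)
\quad\text{for every even } n\ge2.
\end{equation}
Then $Y$ has a continuous modification, which is locally H\"older continuous of every order
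less than $\gamma$ in $v$ and of every order less than $\delta$ in $z$.

\section{Local nondeterminism}

Fix a compact set $K\subset(0,\infty)\times\R^N$ and a number $D$ such that $t+|x|\le D$
on $K$. Throughout this section, $n\ge1$, $\ba=(a^1,\dots,a^n)\in(\R^d)^n$ and
$(t^1,x^1),\dots,(t^n,x^n)\in K$ are arbitrary. For $w\in\Sph$, set
\[ y_j(w) = t^j+x^j\cdot w, \qquad \by(w) = (y_1(w),\dots,y_n(w))\in[-D,D]^n. \]
We begin by comparing $u$ with a superposition of plane waves.

\begin{lemma}\label{lem:plane}
We have
\[ \Var\Big(\sum_{j=1}^n a^j\cdot u(t^j,x^j)\Big)
\ge c\int_{\Sph}\sigma(dw)\int_0^\infty \Big|\sum_{j=1}^n a^j e^{-i\rho y_j(w)}\Big|^2
\Big(\frac{\rho}{1+\rho}\Big)^{2H+1}\frac{d\rho}{\rho^{1+2\alpha}}. \]
\end{lemma}

\begin{proof}
Both sides are sums over the $d$ components, so we may take $d=1$. Fix
$\chi\in C_c^\infty(0,\infty)$ with $\chi(t)=1$ for all $(t,x)\in K$. For $\rho>0$, let
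\[ \varphi_\rho(s) = (\partial_s^2+\rho^2)\big(\chi(s)e^{-is\rho}\big)
= \big(\chi''(s)-2i\rho\chi'(s)\big)e^{-is\rho}. \]
Duhamel's formula gives
$\int_0^t\rho^{-1}\sin((t-s)\rho)\,\varphi_\rho(s)\,ds=\chi(t)e^{-it\rho}$.
Hence, for $\xi=\rho w$,
\begin{equation}\label{pair}
\int_\R g_\xi(s)\varphi_\rho(s)\,ds = \sum_{j=1}^n a^j e^{-i\rho y_j(w)}.
\end{equation}
Since $\chi\in C_c^\infty$, we have
$|\widehat{\varphi_\rho}(\tau)|\le C(1+\rho)(1+|\tau+\rho|)^{-2}$. Also,
$|\tau|\le(1+\rho)(1+|\tau+\rho|)$ and $0\le 2H-1<1$. It follows that
\[ \int_\R|\widehat{\varphi_\rho}(\tau)|^2|\tau|^{2H-1}\,d\tau\le C(1+\rho)^{2H+1}. \]
Parseval's identity and the Cauchy--Schwarz inequality, applied to \eqref{pair}, now give
\[ \Big|\sum_{j=1}^n a^j e^{-i\rho y_j(w)}\Big|^2
\le C(1+\rho)^{2H+1}\int_\R|\widehat{g_\xi}(\tau)|^2|\tau|^{1-2H}\,d\tau. \]
Insert this in \eqref{iso}, use $h_\beta(\xi)\ge c\rho^{-\beta}$, and pass to polar coordinates.
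The lemma follows because $N-1-\beta=(2H+1)-(1+2\alpha)$.
\end{proof}

For a permutation $\pi$ of $\{1,\dots,n\}$, define the partial sums
\[ b^\pi_j = a^{\pi(j)}+\dots+a^{\pi(n)}, \qquad 1\le j\le n. \]
Given $\by\in[-D,D]^n$, choose $\pi$ so that $y_{\pi(1)}\le\dots\le y_{\pi(n)}$, put
$y_{\pi(0)}=-D$, and let
\[ V(\ba,\by) = \max_{1\le j\le n}|b^\pi_j|^2\,\big(y_{\pi(j)}-y_{\pi(j-1)}\big)^{2\alpha}. \]
The value does not depend on how ties are broken. The next proposition is the form of LND
that we need.

\begin{proposition}\label{prop:LND}
We have
\[ \Var\Big(\sum_{j=1}^n a^j\cdot u(t^j,x^j)\Big)
\ge c\int_{\Sph}V(\ba,\by(w))\,\sigma(dw). \]
\end{proposition}

\begin{proof}
Fix $\by\in[-D,D]^n$. Consider the $\R^d$-valued step function
\[ S(s)=\sum_{i=1}^n a^i\kappa(y_i-s), \qquad\text{where}\quad
\kappa=\mathbf 1_{[0,2D)}-\mathbf 1_{[2D,4D)}. \]
For $|s|<D$, $S(s)$ is the sum of those $a^i$ for which $y_i\ge s$. Thus $S$ equals $b^\pi_j$
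on the gap $J=(y_{\pi(j-1)},y_{\pi(j)})$. Suppose that $J$ has length $r>0$. By Parseval's
identity and the Cauchy--Schwarz inequality,
\[ |b^\pi_j|^2r^2=\Big|\int_J S(s)\,ds\Big|^2
\le C\int_\R|\widehat S(\rho)|^2|\rho|^{1-2\alpha}\,d\rho
\int_\R\frac{\sin^2(r\rho/2)}{\rho^2}\,|\rho|^{2\alpha-1}\,d\rho. \]
The last integral converges because $0<\alpha<1$, and it equals $Cr^{2-2\alpha}$ by scaling.
Since $|\widehat S|$ is even and $|\widehat\kappa(\rho)|=4\sin^2(D\rho)/|\rho|$, we obtain
\[ V(\ba,\by)\le C\int_0^\infty|\widehat S(\rho)|^2\rho^{1-2\alpha}\,d\rho
= C\int_0^\infty\Big|\sum_{j=1}^n a^je^{-i\rho y_j}\Big|^2\sin^4(D\rho)\,
\frac{d\rho}{\rho^{1+2\alpha}}. \]
Finally, $\sin^4(D\rho)\le C(\rho/(1+\rho))^{2H+1}$ because $2H+1\le4$. Take $\by=\by(w)$,
integrate over $w$, and apply Lemma \ref{lem:plane}.
\end{proof}

\section{Existence of jointly continuous local times}

From now on, $T\subset\R^k$ is a compact interval, and $\Lambda:\R^k\to\R^{1+N}$ is an
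injective affine map with $\Lambda(T)\subset(0,\infty)\times\R^N$. We study the field
\[ X(z)=u(\Lambda z), \qquad z\in T, \]
and use Section 3 with $K=\Lambda(T)$. For $\ba\in(\R^d)^n$ and
$\bz=(z^1,\dots,z^n)\in T^n$, let
\[ \Phi(\ba,\bz)=\E\,e^{-i\sum_{j=1}^n a^j\cdot X(z^j)}
=\exp\Big[-\frac12\Var\Big(\sum_{j=1}^n a^j\cdot X(z^j)\Big)\Big]\in(0,1]. \]

\begin{lemma}\label{lem:key}
For all $n\ge1$ and $\ba\in(\R^d)^n$,
\[ \int_{T^n}\Phi(\ba,\bz)\,d\bz\le C_n\max_\pi\prod_{j=1}^n(1+|b^\pi_j|)^{-k/\alpha}. \]
\end{lemma}

\begin{proof}
For $\bw=(w_1,\dots,w_k)\in(\Sph)^k$, define an affine map $P_\bw:\R^k\to\R^k$ by
\[ P_\bw z=\big((1,w_1)\cdot\Lambda z,\dots,(1,w_k)\cdot\Lambda z\big). \]
It sends $T$ into $[-D,D]^k$. The vectors $(1,w)$, $w\in\Sph$, span $\R^{1+N}$ and $\Lambda$
is injective, so $P_\bw$ is invertible for some $\bw$. By continuity, there are $\eta>0$ and a
nonempty open set $U\subset(\Sph)^k$ such that the Jacobian of $P_\bw$ has absolute value at
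least $\eta$ for all $\bw\in U$. Let $\mu$ be the probability measure $\sigma^{\otimes k}$
conditioned on $U$.

Form $\by(w)$ from the points $(t^j,x^j)=\Lambda z^j$. Each marginal of $\mu$ is at most
$C\sigma$, so Proposition \ref{prop:LND} and Jensen's inequality give
\[ \Phi(\ba,\bz)\le\exp\Big[-c\int_U\sum_{\ell=1}^kV(\ba,\by(w_\ell))\,\mu(d\bw)\Big]
\le\int_U\prod_{\ell=1}^k e^{-cV(\ba,\by(w_\ell))}\,\mu(d\bw). \]
Integrate over $\bz\in T^n$, and for fixed $\bw$ change variables from each $z^j$ to
$P_\bw z^j$. The new variables are exactly the entries of $\by(w_1),\dots,\by(w_k)$.
Enlarging their range to $[-D,D]^{nk}$, we get
\begin{equation}\label{power}
\int_{T^n}\Phi(\ba,\bz)\,d\bz
\le\eta^{-n}\Big(\int_{[-D,D]^n}e^{-cV(\ba,\by)}\,d\by\Big)^k.
\end{equation}
On the region $y_{\pi(1)}<\dots<y_{\pi(n)}$, take the gaps
$r_j=y_{\pi(j)}-y_{\pi(j-1)}\in[0,2D]$ as variables. Since
$V\ge n^{-1}\sum_j|b^\pi_j|^2r_j^{2\alpha}$, this region contributes at most
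\[ \prod_{j=1}^n\int_0^{2D}\exp\big(-cn^{-1}|b^\pi_j|^2r^{2\alpha}\big)\,dr
\le C_n\prod_{j=1}^n(1+|b^\pi_j|)^{-1/\alpha} \]
to the integral on the right of \eqref{power}. There are $n!$ such regions, and the lemma
follows.
\end{proof}

All the moment bounds that we need are special cases of the next one.

\begin{lemma}\label{lem:mom}
Let $q\ge0$ and $0\le\delta<1$ satisfy $\alpha(d+2q)<(1-\delta)k$. Let $f:\R^d\to\mathbb C$ be
a Borel function with compact support such that $|f(a)|\le A(1+|a|)^q$. Then, for every even
$n\ge2$ and every Borel set $B\subset T$,
\[ \Big\|\int_{\R^d}f(a)\,\widehat\nu_B(a)\,da\Big\|_n\le C_nA\,\lambda_k(B)^\delta, \]
where $C_n$ does not depend on $f$, $A$ or $B$.
\end{lemma}

\begin{proof}
Since $\overline{\widehat\nu_B(a)}=\widehat\nu_B(-a)$ and $\Phi>0$, expanding the $n$-th power
and using Fubini's theorem gives
\begin{equation}\label{expand}
\E\Big|\int_{\R^d}f(a)\,\widehat\nu_B(a)\,da\Big|^n
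\le A^n\int_{\R^{nd}}d\ba\,\prod_{j=1}^n(1+|a^j|)^q\int_{B^n}\Phi(\ba,\bz)\,d\bz.
\end{equation}
The inner integral is at most $\lambda_k(B)^n$, and it also satisfies the bound in
Lemma \ref{lem:key}. Taking a weighted geometric mean of the two bounds, we get
\[ \int_{B^n}\Phi(\ba,\bz)\,d\bz
\le C_n\lambda_k(B)^{n\delta}\sum_\pi\prod_{j=1}^n(1+|b^\pi_j|)^{-(1-\delta)k/\alpha}. \]
For each $\pi$ we have $a^{\pi(j)}=b^\pi_j-b^\pi_{j+1}$, with $b^\pi_{n+1}=0$. Hence
$\prod_j(1+|a^j|)\le\prod_j(1+|b^\pi_j|)^2$, and the map
$\ba\mapsto(b^\pi_1,\dots,b^\pi_n)$ preserves Lebesgue measure. So \eqref{expand} is at most
\[ C_nA^n\lambda_k(B)^{n\delta}
\Big(\int_{\R^d}(1+|b|)^{2q-(1-\delta)k/\alpha}\,db\Big)^n. \]
The last integral is finite by the hypothesis on $q$ and $\delta$.
\end{proof}

We can now prove the main theorem. Statements (i)--(iii) are \cite[Theorem 4.8]{L22}.

\begin{theorem}\label{thm:JC}
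Assume \eqref{alpha}. If $\alpha d<k$, then $X$ has a jointly continuous local time
$L(v,Q_z)$ on $T$. It is a.s.\ locally H\"older continuous of every order less than
$\min\{1,\frac12(\frac k\alpha-d)\}$ in $v$, and of every order less than
$1-\frac{\alpha d}{k}$ in $z$. In particular, each of the following fields has a jointly
continuous local time on every compact interval in its domain:
\begin{enumerate}
\item[(i)] $t\mapsto u(t,x_0)$ on $(0,\infty)$, for any fixed $x_0\in\R^N$, if $\alpha d<1$;
\item[(ii)] $x\mapsto u(t_0,x)$ on $\R^N$, for any fixed $t_0>0$, if $\alpha d<N$;
\item[(iii)] $(t,x)\mapsto u(t,x)$ on $(0,\infty)\times\R^N$, if $\alpha d<1+N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $0<\gamma<\min\{1,\frac12(\frac k\alpha-d)\}$ and $0<\delta<1-\frac{\alpha d}k$.
For $M\ge1$, define the real random variables
\[ L_M(v,B)=(2\pi)^{-d}\int_{|a|\le M}e^{ia\cdot v}\,\widehat\nu_B(a)\,da. \]
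We have $\mathbf 1_{\{|a|>M\}}\le M^{-\gamma}|a|^\gamma$ and
$|e^{ia\cdot v}-e^{ia\cdot v'}|\le2|v-v'|^\gamma|a|^\gamma$. Apply Lemma \ref{lem:mom} twice
with the exponents $(\gamma,0)$ and once with $(0,\delta)$. For even $n$ and $M'>M$, this gives
\begin{align}
\|L_{M'}(v,B)-L_M(v,B)\|_n&\le C_nM^{-\gamma},\label{e1}\\
\|L_M(v,B)-L_M(v',B)\|_n&\le C_n|v-v'|^\gamma,\label{e2}\\
\|L_M(v,B)\|_n&\le C_n\lambda_k(B)^\delta,\label{e3}
\end{align}
with $C_n$ independent of $M,M',v,v'$ and $B$.

By \eqref{e1}, $L_M(v,Q_z)$ converges in every $L^n(\P)$, uniformly in $(v,z)$, to a limit
$L(v,Q_z)$. Now $L_M$ is additive in $B$, and
$\lambda_k(Q_z\triangle Q_{z'})\le C|z-z'|$. Therefore \eqref{e2} and \eqref{e3} show that
the limit satisfies \eqref{Kol}, and we replace it by its continuous modification. This
modification is a.s.\ unique, so it has the stated H\"older orders.

It remains to check that $L$ is a local time. Fix $z$ and $\phi\in C_c^\infty(\R^d)$, and let
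$M\to\infty$ in $\int\phi(v)L_M(v,Q_z)\,dv$. By Fourier inversion, this integral converges for
each $\omega$ to $\int\phi\,d\nu_{Q_z}$. By \eqref{e1}, it converges in $L^1(\P)$ to
$\int\phi(v)L(v,Q_z)\,dv$. Hence
\begin{equation}\label{occ}
\int_{\R^d}\phi\,d\nu_{Q_z}=\int_{\R^d}\phi(v)L(v,Q_z)\,dv\quad\text{a.s.}
\end{equation}
Both sides are continuous in $z$ and in $\phi$, and $C_c^\infty(\R^d)$ is separable. So, outside
a single null set, \eqref{occ} holds for all $z$ and $\phi$. This means that $L(\cdot,Q_z)$ is
a density of $\nu_{Q_z}$ for every $z$.

For (i), (ii) and (iii), take $\Lambda t=(t,x_0)$, $\Lambda x=(t_0,x)$ and
$\Lambda=\mathrm{id}$, respectively.
\end{proof}

\section{Regularity of the local times}

Larger values of $q$ in Lemma \ref{lem:mom} yield derivatives in the variable $v$. For
$\Lambda=\mathrm{id}$, the following result is \cite[Theorem 5.1]{L22}. As there, the idea of
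differentiating the truncated Fourier integral comes from Ehm \cite{E81}.

\begin{theorem}\label{thm:D}
Assume \eqref{alpha}, and let $m\ge1$ be an integer with $\alpha(d+2m)<k$. Then a.s.\
$L(\cdot,Q_z)\in C^m(\R^d)$ for all $z$. For every multi-index $p$ with $|p|\le m$, the
derivative $\partial_v^pL(v,Q_z)$ is jointly continuous, and it is locally H\"older continuous
in $v$ of every order less than $\min\{1,\frac12(\frac k\alpha-d)-|p|\}$.
\end{theorem}

\begin{proof}
Fix $0<\gamma<\min\{1,\frac12(\frac k\alpha-d)-|p|\}$ and
$0<\delta<1-\frac{\alpha(d+2|p|)}{k}$. Applying $\partial_v^p$ to $L_M$ multiplies the integrand
by $(ia)^p$. Thus Lemma \ref{lem:mom}, with the exponents $(|p|+\gamma,0)$ and $(|p|,\delta)$,
gives \eqref{e1}--\eqref{e3} for $\partial_v^pL_M$. As before, $\partial_v^pL_M(v,Q_z)$ has a
limit $L^{(p)}(v,z)$ that is jointly continuous, with the stated H\"older orders in $v$.
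For $\phi\in C_c^\infty(\R^d)$, pass to the limit in $L^1(\P)$ in the identity
\[ \int_{\R^d}\phi(v)\,\partial_v^pL_M(v,Q_z)\,dv
=(-1)^{|p|}\int_{\R^d}\partial^p\phi(v)\,L_M(v,Q_z)\,dv, \]
and combine the null sets as after \eqref{occ}. This shows that a.s., for all $z$,
$L^{(p)}(\cdot,z)$ is the distributional derivative $\partial_v^pL(\cdot,Q_z)$. A continuous
function whose distributional derivatives up to order $m$ are continuous belongs to $C^m$.
\end{proof}

\end{document}
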